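\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\begin{document}

\title[Exponential tails, regularity and relaxation]{Short proofs of exponentially-tailed regularity and relaxation for the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Alonso, Gamba and Taskovi\'c proved that the homogeneous Boltzmann equation with an integrable angular kernel propagates exponentially weighted Lebesgue and Sobolev norms, and that for hard potentials its solutions relax at every rate below the spectral gap. We give shorter proofs of these theorems under the same hypotheses. One level-set inequality yields all the $L^p$ bounds, for Maxwell molecules and hard potentials together. One estimate on finite differences yields all the Sobolev bounds, without commuting a fractional derivative with the collision operator. Relaxation rests on the inequality $\|f-M\|_{L^1}\leq C\,\cD(f)^{1/24}$, where $\cD$ is the entropy production and $C$ involves only three moments of $f$. We derive it from Maxwell's argument of independent components and the central limit theorem.
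\end{abstract}

\section{Introduction}

This paper concerns three properties of the spatially homogeneous Boltzmann equation with a merely integrable angular kernel: propagation of $L^p$ exponential tails, propagation of exponentially-tailed Sobolev regularity, and exponential relaxation. They are the principal results of Alonso, Gamba and Taskovi\'c \cite[Theorems 3.1, 3.3, 4.2 and 5.2]{AGT}. We prove them in their full range of parameters as Theorems \ref{T-Lp}, \ref{T-Sob} and \ref{T-Rel}, using no result of \cite{AGT}.

The Cauchy problem, in dimension $d\geq2$, is
\begin{equation}\label{HBE}
\partial_tf=Q(f,f)=Q^+(f,f)-Q^-(f,f),\qquad f(0)=f_0\geq0 .
\end{equation}
The gain and loss operators are given by
\begin{align*}
\int Q^+(g,h)\,\varphi\dd v&=\iiint g(v)h(v_*)\,\varphi(v')\,|u|^\gamma b(\cos\theta)\dd\sigma\dd v_*\dd v,\\
Q^-(g,h)&=\|b\|_1\,g\,(h*|\cdot|^\gamma),
\end{align*}
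where $\gamma\in[0,2]$, $\sigma\in\mathbb S^{d-1}$, and
\[
u=v-v_*,\qquad \cos\theta=\hat u\cdot\sigma,\qquad v'=\frac{v+v_*+|u|\sigma}{2},\qquad v'_*=\frac{v+v_*-|u|\sigma}{2}.
\]
The kernel $b\geq0$ is symmetrized, so that it is supported in $\theta\leq\pi/2$, and $\|b\|_1:=\int b\dd\sigma=1$. For $R\geq1$ we split it as
\begin{equation}\label{split}
b=b_1+b_2,\qquad b_1=b\,\ind_{\{\theta\geq1/R,\ b\leq R\}},\qquad\text{so that }\ \|b_2\|_1\to0\ \text{ as }R\to\infty .
\end{equation}
The datum $f_0$ has unit mass and finite energy, and $f$ is the unique solution that conserves mass, momentum and energy \cite{Ark,MW}.

Earlier work on Lebesgue bounds includes \cite{Gu,MV,GPV,AG}. For hard potentials, \cite{AGT} takes the case $p<\infty$ from the gain-of-integrability theory and then deduces the case $p=\infty$. For Maxwell molecules it uses a separate argument, in which the entropy controls the large values of $f$. We borrow this last device and combine it with the truncation method of De Giorgi and Stampacchia, which has been used without cutoff in \cite{AMSY}. Only an $L^1$ and an $L^\infty$ bound on the gain operator are then needed, for every $p$ and every $\gamma$.

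The Sobolev theory goes back to the smoothing property of $Q^+$ found by Lions \cite{Li} and developed in \cite{BD,MV}. Fractional orders are reached in \cite{AGT} through pointwise commutator formulas for $Q^\pm$ and a weighted smoothing theorem. We use instead that $Q$ commutes with translations, so that finite differences obey an exact Leibniz rule. This is Nirenberg's method of difference quotients; see \cite{IS} for its use without cutoff. The only smoothing we need is the unweighted estimate of Bouchut and Desvillettes \cite{BD}, whose short proof we repeat.

Proofs of relaxation have two stages: the solution must come close to equilibrium, and the linearized flow must then take over. Quantitative results on the first stage are due to Carlen and Carvalho \cite{CC1,CC2} and to Villani \cite{V}, among others. Exponential convergence at the rate of the gap was obtained by Mouhot \cite{Mo}, and for measure data by Lu and Mouhot \cite{LM}, in both cases with bounded $b$. In \cite{AGT} the first stage requires Villani's inequality, the Maxwellian lower bound of \cite{PW}, and a theorem on entropic moments. The recent low-regularity work \cite{Lee} also relies on Villani's inequality and a lower bound. We replace all three ingredients by Proposition \ref{P-Ent}, which is proved as follows.

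\vspace{4pt}
1) Exchanging one component of two velocities is a collision. If the entropy production is small, the components of the velocity are therefore almost independent in every orthonormal basis.

\vspace{4pt}
2) By the central limit theorem, $f$ is then weakly close to a Maxwellian.

\vspace{4pt}
3) One more collision turns weak closeness into $L^1$ closeness.

\vspace{4pt}
\noindent The exact form of 1) and 2) is the characterization of the Gaussian by Maxwell and Kac \cite{Kac}, and the link between collisions and the central limit theorem goes back to McKean \cite{McK}. Proposition \ref{P-Ent} is closest in spirit to \cite{CC1,CC2}, but we have not found it in the literature. It controls only the $L^1$ distance, not the relative entropy, and this is enough. For the second stage we use the splitting idea of \cite{Mo,GMM}. As in \cite{BrG}, we split the solution itself, so that no abstract enlargement theorem is needed.

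\subsection{Outline of the paper}
Section 2 lists the classical facts that we quote and proves two elementary bounds. Sections 3, 4 and 5 treat Lebesgue norms, Sobolev norms and relaxation. Section 5 is independent of Sections 3 and 4. The Appendix contains two standard facts about exponential weights. The secondary results of \cite{AGT}, such as the generation of $L^p$ tails, are not revisited.

\subsection{Notation}
We write $\la v\ra=(1+|v|^2)^{1/2}$, $\|\cdot\|_p$ for the $L^p$ norm, and $\|h\|_{L^1_k}=\|\la\cdot\ra^kh\|_1$. The Fourier multiplier with symbol $\la\xi\ra^k$ is $\Lambda^k$, and $\|h\|_{H^k}=\|\Lambda^kh\|_2$. We set
\[
w=\la v\ra^\gamma,\qquad m_r=e^{r\la v\ra^\alpha},\qquad \nu_f=f*|\cdot|^\gamma .
\]
For an angular kernel $\tilde b$, the operator $Q^\pm_{\tilde b}$ has $\tilde b$ in place of $b$, and $Q^+_{0,\tilde b}$ also omits the factor $|u|^\gamma$. Constants may always depend on $d,\gamma,\alpha,b$ and on the momentum and temperature of $f_0$. They never depend on time.

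\section{Preliminary lemmas}

We quote the following classical facts.

\vspace{4pt}
\noindent\textbf{(F1)} \emph{Polynomial moments} \cite{MW,ACGM,PT}. If $\|f_0\|_{L^1_k}$ is finite, then $\sup_{t\geq0}\|f(t)\|_{L^1_k}$ is bounded in terms of it. If $\gamma>0$, then $\sup_{t\geq1}\|f(t)\|_{L^1_k}\leq C_k$ for every $k$, with no assumption on higher moments of $f_0$.

\vspace{4pt}
\noindent\textbf{(F2)} \emph{Exponential moments} \cite{ACGM,PT}. If $\alpha\in(0,2]$ and $\|m_{a_o}f_0\|_1\leq C_o$, then $\sup_{t\geq0}\|m_{\tilde a}f(t)\|_1\leq C$ for some $\tilde a\in(0,a_o]$ and $C$ depending on $a_o$ and $C_o$. The references state this for $\alpha\geq\gamma$. Their proof covers all $\alpha$, as recalled in the Appendix.

\vspace{4pt}
\noindent\textbf{(F3)} \emph{The $H$-theorem} \cite{Ark,Lu}. Put $F=f(v)f(v_*)$, $F'=f(v')f(v'_*)$ and
\[
\cD(f)=\frac14\iiint(F'-F)\log\frac{F'}{F}\;|u|^\gamma b\dd\sigma\dd v_*\dd v .
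\]
Let $M$ be the Maxwellian with the mass, momentum and energy of $f_0$. If $H_0:=\int f_0\log(f_0/M)\dd v$ is finite, then $\int_0^\infty\cD(f(t))\dd t\leq H_0$, and $\sup_t\int f|\log f|\dd v$ is bounded in terms of $H_0$.

\vspace{4pt}
\noindent\textbf{(F4)} \emph{The mean central limit theorem} \cite{Go}. If $X_1,\dots,X_N$ are independent centered real random variables whose variances add up to $1$, then $\sum X_i$ can be coupled with a standard normal variable $Z$ so that $\E|\sum X_i-Z|\leq C\sum\E|X_i|^3$, with $C$ absolute.

\vspace{4pt}
We shall often use the collision identities
\begin{equation}\label{geom}
|v'-v_*|=|u|\cos\tfrac\theta2,\qquad |v'-v|=|v'_*-v_*|=|u|\sin\tfrac\theta2 .
\end{equation}
Together with $\theta\leq\pi/2$ and the conservation of energy, they give, for $\alpha\leq2$,
\begin{equation}\label{wts}
|u|^\gamma\leq Cw(v)w(v_*),\qquad |u|^\gamma\leq Cw(v')w(v_*),\qquad m_r(v')\leq m_r(v)m_r(v_*).
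\end{equation}
The first lemma is the simplest case of Young's inequality for the gain operator \cite{Gu,ACG}.

\begin{lemma}[Upper bound]\label{L-Young}
Let $0\leq\tilde b\leq b$ and $p\in[1,\infty]$. Then
\[
\|Q^+_{0,\tilde b}(g,h)\|_p\leq C\|\tilde b\|_1\|g\|_p\|h\|_1,\qquad \|Q^+_{0,b_1}(g,h)\|_p\leq C_R\|g\|_1\|h\|_p .
\]
\end{lemma}

\begin{proof}
Fix $v_*$, $|u|$ and $\theta$. If $\hat u$ is uniformly distributed and $\sigma$ is uniform among the directions at angle $\theta$ from $\hat u$, then the direction of $v'-v_*$ is uniform, by rotation invariance. Polar coordinates and \eqref{geom} give
\[
\iint\tilde b\,|\varphi(v')|\dd\sigma\dd v=\|\varphi\|_1\int\tilde b\,\cos^{-d}\tfrac\theta2\dd\sigma\leq2^{d/2}\|\tilde b\|_1\|\varphi\|_1 .
\]
H\"older's inequality in $(v,\sigma)$ and duality give the first bound. For the second, fix $v$ and integrate in $(v_*,\sigma)$. The factor is then $\sin^{-d}(\theta/2)$, which is bounded on the support of $b_1$.
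\end{proof}

\begin{lemma}[Lower bound]\label{L-Low}
Let $f$ be a probability density and $s\in[0,2]$. Then $f*|\cdot|^s\geq c\la v\ra^s$, where $c>0$ depends only on $d$, the temperature of $f$ and a bound on $\|f\|_{L^1_3}$.
\end{lemma}

\begin{proof}
Let $I_s=f*|\cdot|^s$. Then $I_2\geq c\la v\ra^2$ and $I_3\leq C\la v\ra^3$, while $I_s\geq I_2^{3-s}I_3^{s-2}$ by H\"older's inequality.
\end{proof}

\section{Propagation of $L^p$ exponential tails}

We write the gain term as a bounded source plus a positive linear operator that is small on both $L^1$ and $L^\infty$. Such an operator cannot increase the mass lying above a high level. Only $L^1$ quantities are differentiated in time, so no $L^p$ norm has to be known finite in advance.

\begin{theorem}[$L^p$ tails]\label{T-Lp}
Let $\gamma\in[0,2]$, $\alpha\in(0,2]$, $p\in[1,\infty]$ and $\|m_{a_o}f_0\|_{L^1\cap L^p}\leq C_o$. There are $a\in(0,a_o]$ and $C$, depending on $a_o$, $C_o$ and $p$, such that
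\[
\|m_rf(t)\|_p\leq C+\|m_rf_0\|_p,\qquad t\geq0,\quad 0<r\leq a .
\]
\end{theorem}

\begin{proof}
Take $a=\tilde a/3$ with $\tilde a$ from (F2). The case $p=1$ is (F2), so let $p>1$. Then $H_0$ is bounded in terms of $C_o$ and $p$. By \eqref{wts} and Lemma \ref{L-Low}, the function $g=m_rf$ satisfies
\[
\partial_tg+c\,wg\leq Q^+(g,g).
\]
Write $g=g_\lo+g_\hi$, where $g_\lo=g\,\ind_{\{|v|\leq R,\ f\leq R\}}$. By the Cauchy--Schwarz inequality, (F2) and (F3),
\[
\|wg_\hi\|_1^2\leq\|w^2m_r^2f\|_1\int_{\{|v|>R\}\cup\{f>R\}}f\dd v\leq\frac{C}{R^2}+\frac{C}{\log R}.
\]
Now $Q^+(g,g)=\cK g+Q^+_{b_1}(g,g_\lo)$, where
\[
\cK\varphi:=Q^+(\varphi,g_\hi)+Q^+_{b_2}(\varphi,g_\lo).
\]
Use the first bound of Lemma \ref{L-Young} in $L^1$ and in $L^\infty$, with the first and second inequalities of \eqref{wts} respectively. This gives
\[
\|\cK\varphi\|_1\leq\varepsilon\|w\varphi\|_1,\qquad\cK1\leq\varepsilon w,\qquad\text{where }\ \varepsilon=C\sup_t\big(\|wg_\hi\|_1+\|b_2\|_1\|wg\|_1\big).
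\]
Fix $R$ so large that $\varepsilon\leq c/2$. The second bound of Lemma \ref{L-Young} gives
\[
Q^+_{b_1}(g,g_\lo)\leq C_R\|wg\|_1\|wg_\lo\|_\infty\leq C_1 .
\]

Let $\ell\geq\ell_0:=2C_1/c$ and $y=(g-\ell)_+$. Since $\cK$ is positive and $g\leq y+\ell$, on the set $\{g>\ell\}$ we have
\[
\partial_tg\leq\cK y+\tfrac c2\ell w+C_1-cw(y+\ell)\leq\cK y-c\,wy .
\]
Hence $\frac{\mathrm d}{\mathrm dt}\|y\|_1\leq\|\cK y\|_1-c\|wy\|_1\leq0$, that is,
\begin{equation}\label{level}
\int(g(t)-\ell)_+\dd v\leq\int(g(0)-\ell)_+\dd v\qquad\text{for all }\ell\geq\ell_0 .
\end{equation}
If $p=\infty$, take $\ell=\ell_0+\|g(0)\|_\infty$. If $p<\infty$, multiply \eqref{level} by $p(p-1)(\ell-\ell_0)^{p-2}$ and integrate over $\ell>\ell_0$. The result is $\|(g(t)-\ell_0)_+\|_p\leq\|g(0)\|_p$. The remaining part $\min(g,\ell_0)$ is bounded in $L^1\cap L^\infty$.
\end{proof}

\section{Propagation of exponentially-tailed Sobolev regularity}

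In this section $\gamma\in[0,1]$, $\alpha\in(0,1]$, $m=m_r$ with $r>0$, and $\|g\|_X:=\|w^{1/2}mg\|_2$. Constants may depend on $r$. Every derivative of $m$ is bounded by $Cm$, and $m(v+z)\leq Cm(v)$ for $|z|\leq1$. Thus, for integer $n$, the norm $\|mg\|_{H^n}$ is equivalent to $\sum_{|\beta|\leq n}\|m\partial^\beta g\|_2$. Lemma \ref{L-Young} and \eqref{wts} give the crude bound
\begin{equation}\label{crude}
\|mQ^\pm(g,h)\|_2\leq C\|m^2g\|_2\|m^2h\|_2 .
\end{equation}

\subsection{The gain operator is of lower order}
One inequality at the $L^2$ level serves for all orders of regularity.

\begin{lemma}\label{L-Gain}
Let $\|m^5h\|_2\leq C_0$, and let $G$ be either $Q^+(g,h)$ or $Q^+(h,g)$. For every $\varepsilon>0$ there is $C=C(\varepsilon,C_0)$ such that
\[
\Big|\int m^2g\,G\dd v\Big|\leq\varepsilon\|g\|_X^2+C\|g\|_{H^{-1}}^2 .
\]
\end{lemma}

\begin{proof}
Write $G=G_1+G_2$ according to \eqref{split}. By \eqref{geom}, $\la v'\ra$ is at most $\cos\frac\theta2\la v\ra+3\la v_*\ra$ and at most $3\la v\ra+\sin\frac\theta2\la v_*\ra$. Since $\alpha\leq1$ and $\theta\leq\pi/2$,
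\begin{equation}\label{gainwt}
m(v')\leq m(v)^{\cos^\alpha(\theta/2)}\,m(v_*)^3,\qquad m(v')\leq m(v)^3\,m(v_*)^{2^{-\alpha/2}} .
\end{equation}

\emph{$G_2$ is small.} If $G=Q^+(g,h)$, we use the following consequence of \eqref{wts}:
\[
m(v')|u|^\gamma\leq Cw(v')^{1/2}\,(w^{1/2}m)(v)\,(wm)(v_*).
\]
If $G=Q^+(h,g)$, we use the second inequality of \eqref{gainwt}, and note that
\begin{equation}\label{spare}
\|m^qwg\|_{L^1\cap L^2}\leq C_q\|mg\|_2\qquad\text{for }q<1 .
\end{equation}
In both cases the first bound of Lemma \ref{L-Young} gives $\|w^{-1/2}mG_2\|_2\leq C\|b_2\|_1\|g\|_X$.

\emph{$G_1$ gains weight.} On the support of $b_1$, the two exponents $\cos^\alpha(\theta/2)$ and $2^{-\alpha/2}$ in \eqref{gainwt} are at most $q_R=\cos^\alpha(1/2R)<1$. Choose $\kappa\in(0,\frac14]$ with $(1+\kappa)q_R<1$ and raise \eqref{gainwt} to the power $1+\kappa$. The first bound of Lemma \ref{L-Young}, \eqref{spare} and $\|m^4h\|_{L^1\cap L^2}\leq C$ give $\|m^{1+\kappa}G_1\|_2\leq C_R\|g\|_X$.

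\emph{$G_1$ gains regularity} \cite{BD}. Write $G_1=Q^+_{b_1}(g_1,g_2)$ and $\Phi(y,u)=|u|^\gamma g_1(y+\frac u2)g_2(y-\frac u2)$. Apply to $\sigma$ the reflection that exchanges $\hat u$ and $\hat\xi=\xi/|\xi|$. This gives Bobylev's identity
\[
\widehat{G_1}(\xi)=\int b_1(\hat\xi\cdot\sigma)\,\widehat\Phi\big(\xi,\tfrac12|\xi|\sigma\big)\dd\sigma .
\]
For any $\psi\in H^1$ and $\rho>0$, integration along rays gives
\[
\rho^{d-1}\int|\psi(\rho\sigma)|^2\dd\sigma\leq2\int_{|\zeta|>\rho}|\psi||\nabla\psi|\dd\zeta\leq C\|\psi\|_{H^1}^2 .
\]
Since $b_1\leq R$, it follows that $|\xi|^{d-1}|\widehat{G_1}(\xi)|^2\leq C_R\|\widehat\Phi(\xi,\cdot)\|^2_{H^1}$. The integral in $\xi$ of the right side is $C_R\|\la u\ra\Phi\|_2^2\leq C_R\|g\|_X^2$. As $d\geq2$ and $G_1$ is already bounded in $L^2$, we get $\|G_1\|_{H^{1/2}}\leq C_R\|g\|_X$.

Finally, take $\chi\in C_c^\infty$ with $0\leq\chi\leq1$ and $\chi=1$ on $\{|v|\leq\rho\}$. Pair $\chi m^2g$ with $G_1$ in the duality between $H^{-1/2}$ and $H^{1/2}$, and use the gain of weight for $(1-\chi)m^2g$. We obtain
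\[
\Big|\int m^2g\,G\dd v\Big|\leq\big(C\|b_2\|_1+C_Re^{-\kappa r\rho^\alpha}\big)\|g\|_X^2+C_{R,\rho}\|g\|_X\|g\|_{H^{-1/2}} .
\]
Choose $R$ and then $\rho$ large. Conclude with $\|g\|^2_{H^{-1/2}}\leq\|g\|_X\|g\|_{H^{-1}}$ and Young's inequality.
\end{proof}

\subsection{Finite differences}
Let $\tau_zg=g(\cdot+z)$ and $\delta_zg=\tau_zg-g$. Since $Q$ commutes with translations,
\begin{equation}\label{Leib}
\delta_zQ(g,h)=Q(\delta_zg,h)+Q(\tau_zg,\delta_zh),
\end{equation}
and ordinary derivatives obey the usual Leibniz rule.

\begin{proposition}\label{P-Diff}
Let $n\geq0$ be an integer and suppose that $\sup_t\|m^5f(t)\|_{H^n}\leq C_0$. There are $c>0$ and $C$, depending on $n$ and $C_0$, such that for $|\beta|=n$, $|z|\leq1$ and $t\geq0$,
\[
\|m\,\delta_z\partial^\beta f(t)\|_2\leq e^{-ct/2}\|m\,\delta_z\partial^\beta f_0\|_2+C|z| .
\]
\end{proposition}

\begin{proof}
Put $g=\delta_z\partial^\beta f$. By the Leibniz rule and \eqref{Leib},
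\[
\partial_tg=Q(g,f)+Q(\tau_zf,g)+S .
\]
Here $S$ is a finite sum of collision terms whose arguments involve at most $n$ derivatives of $f$, and in which $\delta_z$ acts on a derivative of order at most $n-1$. (If $n=0$, then $S=0$.) By \eqref{crude}, $\|mS\|_2\leq C|z|$. The same bound shows that $t\mapsto mg$ is Lipschitz in $L^2$, which justifies the energy estimate below.

The term $Q^-(\tau_zf,g)$ equals $\tau_zf\,(\partial^\beta f*\delta_z|\cdot|^\gamma)$, and it vanishes if $\gamma=0$. If $\gamma>0$, the gradient of $|\cdot|^\gamma$ lies in $L^2+L^\infty$, because $2(1-\gamma)<d$. Since $\partial^\beta f$ is bounded in $L^1\cap L^2$, we get $\|mQ^-(\tau_zf,g)\|_2\leq C|z|$.

The other loss term is $Q^-(g,f)=\nu_fg$, and $\nu_f\geq cw$ by Lemma \ref{L-Low}. Multiply the equation by $m^2g$, and apply Lemma \ref{L-Gain} with $\varepsilon=c/8$ to the two gain terms:
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|mg\|_2^2+\frac{3c}4\|g\|_X^2\leq C\|g\|^2_{H^{-1}}+C|z|\,\|mg\|_2 .
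\]
Now $\|g\|_{H^{-1}}\leq|z|\,\|\partial^\beta f\|_2\leq C|z|$. Therefore $\frac{\mathrm d}{\mathrm dt}\|mg\|_2^2\leq-c\|mg\|_2^2+C|z|^2$.
\end{proof}

\subsection{Propagation of regularity}
It remains to integrate in $z$. Since $a_o$ may always be decreased, we take $a_o\leq\frac12$ in the statement.

\begin{theorem}[Exponentially-tailed regularity]\label{T-Sob}
Let $\gamma\in[0,1]$, $\alpha\in(0,1]$, $k\geq0$ and $m_{a_o}\Lambda^kf_0\in L^2$. There is $a\in(0,a_o]$ such that, for every $r\in(0,a)$,
\[
\|m_r\Lambda^kf(t)\|_2\leq C+\|m_r\Lambda^kf_0\|_2,\qquad t\geq0 .
\]
The constant $C$ depends on $r$, $k$, $a_o$ and the lower order norm $\|m_{a_o}\Lambda^nf_0\|_2$, where $n$ is the largest integer smaller than $k$ (and $n=0$ if $k=0$).
\end{theorem}

\begin{proof}
For $k=0$ we have $m_{a_o/2}f_0\in L^1\cap L^2$, and Theorem \ref{T-Lp} applies. Let $k=n+s$ with $s\in(0,1]$, and assume by induction that the theorem holds at order $n$. By Lemma \ref{L-Wt}, $m_{a_o}f_0\in H^k\subset H^n$. The induction hypothesis and the same lemma give $\sup_t\|m_{5r}f(t)\|_{H^n}\leq C$ for all small $r$.

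Put $\varphi=m_rf$, and let $\nabla^n$ denote the tensor of derivatives of order $n$. The product rule gives $\|\delta_z\nabla^n\varphi-m_r\delta_z\nabla^nf\|_2\leq C|z|\,\|\varphi\|_{H^n}$. Proposition \ref{P-Diff} thus implies
\begin{equation}\label{diff}
\|\delta_z\nabla^n\varphi(t)\|_2\leq\|\delta_z\nabla^n\varphi(0)\|_2+C|z|,\qquad|z|\leq1 .
\end{equation}
If $s=1$, set $N(\varphi)=\|\nabla^{n+1}\varphi\|_2$. If $s<1$, set
\[
N(\varphi)^2=c_s\int_{|z|\leq1}\|\delta_z\nabla^n\varphi\|_2^2\,\frac{\mathrm dz}{|z|^{d+2s}},\qquad\text{where }\ c_s\int_{\R^d}\frac{|e^{iz\cdot\xi}-1|^2}{|z|^{d+2s}}\dd z=|\xi|^{2s}.
\]
Then \eqref{diff} yields $N(\varphi(t))\leq N(\varphi(0))+C$. For $s<1$ this is Minkowski's inequality. For $s=1$, divide by $|z|$ and let $z\to0$ along the coordinate axes.

By Plancherel's theorem, $N(\varphi)$ is the $L^2$ norm of a Fourier multiplier applied to $\varphi$, whose symbol differs from $\la\xi\ra^k$ by at most $C\la\xi\ra^n$. With Lemma \ref{L-Wt} and $k-1\leq n$, this gives
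\[
\big|N(\varphi)-\|m_r\Lambda^kf\|_2\big|\leq C\|\varphi\|_{H^n}\leq C .
\]
Using this at times $0$ and $t$ completes the proof.
\end{proof}

\section{Convergence towards equilibrium}

From now on $\gamma\in(0,1]$, and $b\geq b_o>0$ for $\theta\leq\pi/2$. After a translation and a scaling, $f$ has zero mean and $\int f|v|^2\dd v=d$, so that $M$ is the standard Gaussian. The scaling changes the unit of time and the spectral gap consistently.

\subsection{Entropy production and distance to equilibrium}
The following inequality is static: $f$ need not solve any equation.

\begin{proposition}\label{P-Ent}
Let $f$ be a probability density with zero mean and $\int f|v|^2\dd v=d$. Then
\[
\|f-M\|_1\leq C\,\cD(f)^{1/24},
\]
where $C$ depends only on $d$, $\gamma$, $b_o$ and a bound on $\|f\|_{L^1_3}$.
\end{proposition}

\begin{proof}
In this proof $\mathrm d\sigma$ is normalized to have mass one. Define
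\[
\eta=\iiint|u|^{\gamma/2}|F'-F|\dd\sigma\dd v_*\dd v,\qquad\Delta=\iiint|F'-F|\dd\sigma\dd v_*\dd v .
\]
We shall prove that
\begin{equation}\label{chain}
\eta\leq C\,\cD(f)^{1/2},\qquad\Delta\leq C\eta^{1/2},\qquad\|f-M\|_1\leq C\Delta^{1/6}.
\end{equation}
If $\eta$ or $\Delta$ vanishes, replace it below by an arbitrarily small positive number. The first inequality follows from $(x-y)\log(x/y)\geq2(x-y)^2/(x+y)$ and the Cauchy--Schwarz inequality, because $F+F'$ has mass $2$, $F'$ is even in $\sigma$, and $b\geq b_o$ on a hemisphere.

\vspace{4pt}
\emph{Step 1: removing the factor $|u|^{\gamma/2}$.} Let $B$ be a ball of radius $\rho$. As $\sigma$ varies, $v'$ is uniform on a sphere of diameter $|u|$. Hence
\[
\int\ind_B(v')\dd\sigma\leq\min(1,C\rho/|u|)\leq C(\rho/|u|)^{\gamma/2}.
\]
By Lemma \ref{L-Low}, the definition of $\eta$, and the pre-post collisional change of variables,
\[
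c\int_Bf\dd v\leq\iint|u|^{\gamma/2}F\,\ind_B(v)\dd v_*\dd v\leq\eta+\iiint|u|^{\gamma/2}F\,\ind_B(v')\dd\sigma\dd v_*\dd v\leq\eta+C\rho^{\gamma/2}.
\]
Therefore
\[
\Delta\leq\rho^{-\gamma/2}\eta+2\iint_{|u|\leq\rho}F\dd v_*\dd v\leq\rho^{-\gamma/2}\eta+C(\eta+\rho^{\gamma/2}).
\]
Take $\rho^{\gamma/2}=\eta^{1/2}$. Since also $\Delta\leq2$, the second inequality in \eqref{chain} follows.

\vspace{4pt}
\emph{Step 2: the components are almost independent.} Let $V$ be a random vector with density $f$, and let $f_\xi$ be the law of $\xi\cdot V$. On measures, $\|\cdot\|_1$ denotes total variation. The function $\bar F=\int F'\dd\sigma$ depends only on $v+v_*$ and $|u|$, and $\|F-\bar F\|_1\leq\Delta$.

For a unit vector $e$, let $T_e$ exchange the $e$-components of $v$ and $v_*$. This map preserves Lebesgue measure, $v+v_*$ and $|u|$. Hence $\bar F\circ T_e=\bar F$, and $\|F-F\circ T_e\|_1\leq2\Delta$. Integrating in $v_*$, we find that $f$ is within $2\Delta$ of the product of its marginals on $\R e$ and $e^\perp$. Splitting off one coordinate at a time, we obtain, in every orthonormal basis $(e_j)$,
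\begin{equation}\label{indep}
\|f-f_{e_1}\otimes\dots\otimes f_{e_d}\|_1\leq2(d-1)\Delta .
\end{equation}

\emph{Step 3: weak closeness.} Given $\xi\neq0$, choose an orthonormal basis in which $\xi=\sum_j\xi_j$, with $\xi_j=|\xi|e_j/\sqrt d$. By \eqref{indep} and $\E|V|^2=d$,
\[
\|f_\xi-f_{\xi_1}*\dots*f_{\xi_d}\|_1\leq2(d-1)\Delta,\qquad\sum_j\E(\xi_j\cdot V)^2=|\xi|^2 .
\]
Start from a unit vector $e$ and repeat this splitting for $n\geq1$ generations. There are $(N-1)/(d-1)$ splittings, where $N=d^n$. They produce vectors $\zeta_1,\dots,\zeta_N$ of length $N^{-1/2}$ such that
\[
\|f_e-f_{\zeta_1}*\dots*f_{\zeta_N}\|_1\leq2N\Delta,\qquad\sum_i\E(\zeta_i\cdot V)^2=1,\qquad\sum_i\E|\zeta_i\cdot V|^3\leq CN^{-1/2}.
\]
Let $W$ be the metric $\inf\E\min(1,|X-X'|)$, the infimum being over couplings of two laws. It is bounded by total variation and is subadditive on products. Let $M_1$ be the standard normal law on $\R$. By (F4), $W(f_e,M_1)\leq2N\Delta+CN^{-1/2}$. Choose $N$ comparable to $\Delta^{-2/3}$ and use \eqref{indep} once more:
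\begin{equation}\label{weak}
W(f,M)\leq C\Delta^{1/3}.
\end{equation}

\emph{Step 4: strong closeness.} For uniform $\sigma$, the variable $\sigma\cdot e$ has density $P(x)=c_d(1-x^2)^{(d-3)/2}$ on $(-1,1)$. Let $P_{x,\rho}$ be the density of $x+\rho\,\sigma\cdot e$. Then
\begin{equation}\label{holder}
\|P_{x,\rho}-P_{x',\rho'}\|_1\leq C\tau^{1/2},\qquad\tau=\frac{|x-x'|+|\rho-\rho'|}{\rho'} .
\end{equation}
To see this, we may assume that $x'=0$, $\rho'=1$ and $\tau\leq\frac12$. The function $\min(P,\tau^{-1/2})$ is within $C\tau^{1/2}$ of $P$ in $L^1$. Its variation is at most $C\tau^{-1/2}$, so the affine change of variable moves it by at most $C\tau\cdot\tau^{-1/2}$ in $L^1$.

Let $(V,Z)$ and $(V_*,Z_*)$ be independent couplings of $f$ and $M$ that realize \eqref{weak}. Put $Y=\min(1,|V-Z|+|V_*-Z_*|)$, so that $\E Y\leq C\Delta^{1/3}$. Under $\bar F$, the law of $e\cdot v$ is $\E P_{e\cdot(V+V_*)/2,\,|V-V_*|/2}$, and this is within $\Delta$ of $f_e$. The same formula with $(Z,Z_*)$ gives exactly $M_1$, because $M\otimes M$ is invariant under collisions. By \eqref{holder} and the Cauchy--Schwarz inequality,
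\[
\|f_e-M_1\|_1\leq\Delta+2\,\mathbb P(Y=1)+C(\E Y)^{1/2}\big(\E|Z-Z_*|^{-1}\big)^{1/2}\leq C\Delta^{1/6}.
\]
The last expectation is finite because $d\geq2$. With \eqref{indep}, this proves the third inequality in \eqref{chain}.
\end{proof}

\subsection{The linearized operator}
Let $\cL h=Q(M,h)+Q(h,M)=Kh-\nu h$, where $\nu=\nu_M$ and
\begin{equation}\label{Kweak}
\int\varphi\,Kh\dd v=\iiint h(v)M(v_*)\big(\varphi(v')+\varphi(v'_*)-\varphi(v_*)\big)|u|^\gamma b\dd\sigma\dd v_*\dd v .
\end{equation}
The space $\cH=L^2(M^{-1}\mathrm dv)$ embeds in every $L^1_k$. On $\cH$, the operator $\cL$ is self-adjoint, with the quadratic form
\[
-\la\cL h,h\ra_\cH=\frac14\iiint MM_*(\varphi'+\varphi'_*-\varphi-\varphi_*)^2|u|^\gamma b\dd\sigma\dd v_*\dd v,\qquad h=M\varphi .
\]
Let $\Pi$ be the orthogonal projection onto the span of $M$, $v_jM$ and $|v|^2M$. It is bounded from $L^1_2$ to $\cH$. The spectral gap $\lambda_o$ is the largest constant such that $-\la\cL h,h\ra_\cH\geq\lambda_o\|h-\Pi h\|_\cH^2$.

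We need the fact that $\lambda_o\leq\nu_o:=\min\nu$. Take $\varphi=\ind_B$, where the ball $B$ shrinks to a minimum point of $\nu$. The square in the quadratic form is at most $(\varphi'+\varphi'_*)^2+(\varphi+\varphi_*)^2$, so
\[
-\la\cL h,h\ra_\cH\leq\int_B\nu M\dd v+O(|B|^2)=(\nu_o+o(1))\|h\|_\cH^2 .
\]
Since $\|\Pi h\|_\cH^2=O(|B|^2)=o(\|h\|^2_\cH)$, the claim follows.

\begin{lemma}\label{L-Split}
Let $\varepsilon>0$. For every sufficiently large $k$ there is a bounded operator $A:L^1\to\cH$ such that
\[
\|(K-A)h\|_{L^1_k}\leq\varepsilon\|\nu h\|_{L^1_k}.
\]
\end{lemma}

\begin{proof}
With $\chi=\ind_{\{|v|\leq R\}}$, let
\[
Ah=Q^+_{b_1}(\chi h,\chi M)+Q^+_{b_1}(\chi M,\chi h)-Q^-_{b_1}(\chi M,\chi h).
\]
This function is supported in $\{|v|\leq2R\}$, and $\|Ah\|_\infty\leq C_R\|h\|_1$ by Lemma \ref{L-Young}. So $A$ is bounded from $L^1$ to $\cH$. The operator $K-A$ is given by \eqref{Kweak} with $b-\chi\chi_*b_1\in[0,b]$ in place of $b$. It is therefore enough to make
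\[
J_R(v)=\frac{1}{\nu(v)\la v\ra^k}\iint M_*\big(\la v'\ra^k+\la v'_*\ra^k+\la v_*\ra^k\big)|u|^\gamma(b-\chi\chi_*b_1)\dd\sigma\dd v_*
\]
at most $\varepsilon$ for all $v$.

By \eqref{geom}, $|v'|\leq\cos\frac\theta2\,|v|+2|v_*|$ and $|v'_*|\leq\sin\frac\theta2\,|v|+2|v_*|$. Also $\nu(v)/|v|^\gamma\to1$ at infinity. By dominated convergence,
\[
\limsup_{|v|\to\infty}\ \sup_RJ_R(v)\leq\int b\,\big(\cos^k\tfrac\theta2+\sin^k\tfrac\theta2\big)\dd\sigma,
\]
and the right side is less than $\varepsilon$ for large $k$. So $J_R\leq\varepsilon$ outside a ball that does not depend on $R$. On that ball, as soon as $R$ exceeds its radius,
\[
J_R\leq C\Big(\|b_2\|_1+\int_{|v_*|>R}M_*\la v_*\ra^{k+\gamma}\dd v_*\Big),
\]
which tends to $0$ as $R\to\infty$.
\end{proof}

\subsection{Exponential convergence}
We need the solution to be close to $M$ at a single time. From then on, one differential inequality keeps it close and gives the rate.

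\begin{theorem}[Relaxation]\label{T-Rel}
Let $\gamma\in(0,1]$, and let $b$ be integrable with $b\geq b_o>0$ for $\theta\leq\pi/2$. Let $f_0$ have finite mass, energy and entropy. For every $k\geq0$ and $\lambda<\lambda_o$ there is $C$, independent of the normalized datum $f_0$, such that
\[
\|f(t)-M\|_{L^1_k}\leq Ce^{CH_0}\,e^{-\lambda t},\qquad t\geq1 .
\]
\end{theorem}

\begin{proof}
We may assume $\lambda>0$. Fix $\lambda'\in(\lambda,\lambda_o)$. Since $\lambda_o\leq\nu_o$, we can choose $\varepsilon>0$ with $\mu:=(1-\varepsilon)\nu_o>\lambda'$. Increase $k$ until $k\geq2$ and Lemma \ref{L-Split} applies.

The function $h=f-M$ satisfies $\partial_th=\cL h+Q(h,h)$ and $\Pi h=0$. By (F1), it is bounded and of class $C^1$ on $[1,\infty)$ with values in every $L^1_j$. Interpolation gives, for $t\geq1$,
\begin{equation}\label{nonlin}
\|Q(h,h)\|_{L^1_k}\leq C\|h\|^2_{L^1_{k+\gamma}}\leq C\|h\|_{L^1_k}^{3/2}\|h\|^{1/2}_{L^1_{k+4\gamma}}\leq C\|h\|_{L^1_k}^{3/2}.
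\end{equation}

Let $t_*\geq1$. On $\cH$, the operator $\cL-A$ is a bounded perturbation of $\cL$, and $Ah$ is $C^1$ in time. Hence the problem
\[
\partial_th_2=(\cL-A)h_2+Ah,\qquad h_2(t_*)=0,
\]
has a solution $h_2\in C^1([t_*,\infty);\cH)$. With $h_1=h-h_2$, we have
\[
\partial_th_1=-\nu h_1+(K-A)h_1+Q(h,h),\qquad\partial_th_2=\cL h_2+Ah_1 .
\]
Put $x=\|h_1\|_{L^1_k}$ and $y=\|h_2-\Pi h_2\|_\cH$. Since $\Pi h_2=-\Pi h_1$, we have $\|h\|_{L^1_k}\leq C(x+y)$. Multiply the first equation by $\operatorname{sgn}(h_1)\la v\ra^k$ and integrate, and pair the second with $h_2-\Pi h_2$ in $\cH$. Lemma \ref{L-Split}, \eqref{nonlin} and the definition of $\lambda_o$ give, for almost every $t$,
\[
x'\leq-\mu x+C(x+y)^{3/2},\qquad y'\leq-\lambda_oy+C_1x .
\]
Therefore $Y=x+(\mu-\lambda')y/C_1$ satisfies
\[
Y'\leq-\lambda'Y+C_2Y^{3/2},\qquad Y(t_*)=\|h(t_*)\|_{L^1_k},
\]
with $C_2$ independent of $t_*$. If $C_2Y(t_*)^{1/2}<\lambda'-\lambda$, it follows that $Y(t)\leq Y(t_*)e^{-\lambda(t-t_*)}$ for $t\geq t_*$.

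It remains to find such a time. By (F3), for any $T>0$ there is $t_*\in[1,1+T]$ with $\cD(f(t_*))\leq H_0/T$. By Proposition \ref{P-Ent} and (F1),
\[
Y(t_*)\leq\|h(t_*)\|_1^{1/2}\|h(t_*)\|^{1/2}_{L^1_{2k}}\leq C(H_0/T)^{1/48}.
\]
The required smallness holds for $T=C_3(1+H_0)$, with $C_3$ large. Thus $\|h(t)\|_{L^1_k}\leq Ce^{-\lambda(t-t_*)}$ for $t\geq t_*$. By (F1), this also holds for $1\leq t\leq t_*$. Since $t_*\leq1+C_3(1+H_0)$, the theorem follows.
\end{proof}

\section{Appendix}

\subsection{Exponential weights and Bessel potentials}
The next lemma does not involve the collision operator. It only identifies the norm in which Theorem \ref{T-Sob} is stated.

\begin{lemma}\label{L-Wt}
Let $\alpha\in(0,1]$, $0<r\leq\frac12$, $m=m_r$ and $k,s\in\R$. Then $m\Lambda^km^{-1}-\Lambda^k$ is bounded from $H^{s+k-1}$ to $H^s$. In particular, the norms $\|m\Lambda^kg\|_2$ and $\|mg\|_{H^k}$ are equivalent, and they differ by at most $C\|mg\|_{H^{k-1}}$.
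\end{lemma}

\begin{proof}
The operator has kernel $\Gamma_k(x-y)\,a(x,y)$, where $\Gamma_k$ is the inverse Fourier transform of $\la\xi\ra^k$ and $a(x,y)=m(x)/m(y)-1$. The function $a$ vanishes on the diagonal, and $a$ and all its derivatives are $O(e^{|x-y|/2})$. The Bessel kernel $\Gamma_k$ is smooth away from the origin, and it is $O(e^{-3|x|/4})$ at infinity together with all its derivatives.

Split the kernel with a smooth cutoff in $x-y$. The far part and all its derivatives are $O(e^{-|x-y|/4})$, so by Schur's test it is bounded between any two Sobolev spaces. The near part is a pseudodifferential operator whose amplitude has order $k$, uniformly in $(x,y)$, and vanishes on the diagonal. It therefore has order $k-1$ \cite[Section 18.1]{Ho}. For the last statement, apply the result to $mg$, and, with $-k$ in place of $k$, to $m\Lambda^kg$.
\end{proof}

\subsection{Exponential moments}
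We recall the argument of \cite{ACGM} for (F2), in a form valid for all $\gamma\in[0,2]$ and $\alpha\in(0,2]$. It uses the Povzner lemma quoted there: for $j\geq1$,
\[
\int b\,(|v'|^{2j}+|v'_*|^{2j})\dd\sigma\leq\vartheta_j(|v|^2+|v_*|^2)^j,\qquad\vartheta_j\downarrow0\ \text{ as }j\to\infty .
\]
Put $\mu_n=\int f|v|^{\alpha n}\dd v$ and $\tilde\mu_n=\int wf|v|^{\alpha n}\dd v$. These are bounded in time by (F1). Using $|u|^\gamma\leq C(w+w_*)$ and Lemma \ref{L-Low}, we get, for $n\geq N\geq2/\alpha$,
\[
\mu_n'\leq C\vartheta_{\alpha N/2}\sum_{j=0}^n\binom nj\tilde\mu_j\mu_{n-j}-c\,\tilde\mu_n .
\]
Let $C_0=C_o+2\sup_t\tilde\mu_0$. Fix $N$ with $3CC_0\vartheta_{\alpha N/2}\leq c/2$, and then $\tilde a\leq a_o$ so small that $\sum_{n<N}\tilde a^n\tilde\mu_n/n!\leq C_0$ at all times. Let $Y$ and $\tilde Y\geq Y$ be the sums of $\tilde a^n\mu_n/n!$ and $\tilde a^n\tilde\mu_n/n!$ over $N\leq n\leq J$. As long as $Y\leq2C_0$,
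\[
Y'\leq C\vartheta_{\alpha N/2}(C_0+Y)(C_0+\tilde Y)-c\tilde Y\leq\tfrac c2(C_0-Y).
\]
Since $Y(0)\leq C_0$, we have $Y\leq C_0$ at all times. Letting $J\to\infty$ gives (F2).

\end{document}
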